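# A short elementary proof of Craig interpolation for the guarded negation fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Benedikt and ten Cate proved that the guarded negation fragment of first-order logic has Craig interpolation. Their proof uses compactness, recursively saturated models, strong bisimulations and an amalgamation construction. We give a self-contained proof that uses none of these. It is a Henkin construction with a new notion of separating formula, and it covers equality, constants and free variables. The same argument gives Lyndon interpolation and an algorithm for finding interpolants.

## 1. The theorem and its known proofs

A *term* is a variable or a constant. An *atom* is a formula R(t₁,…,tₙ) or t₁ = t₂, where the tᵢ are terms. The guarded negation fragment GNFO [2] has the grammar

  θ ::= α | θ ∧ θ | θ ∨ θ | ∃x θ | α ∧ ¬θ,

where α is an atom and, in the last clause, every free variable of θ occurs in α. Structures are nonempty. Satisfiability and entailment refer to a structure together with an assignment to the variables.

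We prove the interpolation theorem of [1], as stated there.

**Theorem 1** ([1, Theorem 4.1]). *Let φ and ψ be GNFO formulas with φ ⊨ ψ. There is a GNFO formula χ such that*

1. *φ ⊨ χ and χ ⊨ ψ;*
2. *every relation symbol of χ occurs in both φ and ψ;*
3. *every free variable of χ is free in both φ and ψ.*

The interpolant may use constants from either formula. This cannot be avoided [1, §4].

### Previous proofs

The guarded fragment lacks interpolation [8], and GNFO is in a precise sense its smallest extension that has it [4]. I know of two proofs of interpolation for GNFO.

* **Bárány, Benedikt and ten Cate [1].** Assuming there is no interpolant, they apply compactness twice to obtain suitable models of φ and ¬ψ. They define strong GN-bisimulations and show that these preserve GNFO. They obtain such a bisimulation by passing to a countable recursively saturated extension of the pair of models (their Lemma 3.3). They then amalgamate the two models and verify two further bisimulations (their Lemma 4.2).
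* **Benedikt, ten Cate and Vanden Boom [3].** They extract interpolants from a mosaic-elimination decision procedure. This longer argument also gives Lyndon and relativized interpolation, with optimal doubly exponential bounds.

### What is new

The theorem is known; the contribution is the proof in Sections 2–5. It relies on no other theorem, not even compactness, completeness or first-order interpolation. It needs no bisimulations, saturated models, amalgams or mosaics, and no normal form for φ and ψ. It builds one term model and makes one induction on formulas.

The outline is Henkin's method of inseparable pairs [7], as in the textbook proof of Craig's theorem [5]. That method needs a class of separating formulas closed under negation and quantification, and GNFO is not closed under negation. The new idea is to let the class depend on the pair being separated. A separator may contain an unguarded negation, provided its variables occur together in one formula on the ψ-side. The missing guard is supplied at the step where an atom passes from one side to the other.

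Boolean combinations of local formulas, with a disjunctive normal form at existential steps, were used as interpolants in modal logic by Fitting and Kuznets [6, 9]. Computing interpolants backwards along rules is Maehara's method [10].

## 2. Separators

Fix φ and ψ. We use countably many variables, and only the constants that occur in φ or ψ. A GNFO formula is *left* if all its relation symbols occur in φ, *right* if they all occur in ψ, and *shared* if it is both. Equality is not a relation symbol, so all equalities are shared. Each class is closed under substituting terms for free variables, with bound variables renamed as needed.

A bare negation ¬θ is never a GNFO formula, but we have the following.

> **(U)** If a GNFO formula θ has at most one free variable, then ¬θ is equivalent to a GNFO formula with the same relation symbols and free variables.

Indeed, take x = x ∧ ¬θ if x is free in θ, and ∃x (x = x ∧ ¬θ) if θ is a sentence. We write ⊥ for the shared sentence ∃x (x = x ∧ ¬ x = x).

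A *pair* (Γ, Δ) consists of a finite set Γ of left formulas and negated left formulas, and a finite set Δ of right formulas and negated right formulas.

A set of formulas *covers* θ if θ has at most one free variable, or if all free variables of θ are free in a single **unnegated** member of the set.

**Definition.** A *piece* for (Γ, Δ) is either

* a shared formula θ covered by Γ, or
* the negation ¬θ of a shared formula θ covered by Δ.

A *separator* of (Γ, Δ) is a formula χ, built from pieces by ∧ and ∨, such that Γ ⊨ χ and Δ ⊨ ¬χ. A pair with no separator is *inseparable*.

The definition is symmetric. If we exchange left with right and Γ with Δ, then De Morgan's laws turn ¬χ into a separator of the exchanged pair. So each statement below has a mirror image with the same proof.

In an inseparable pair Γ is satisfiable, since otherwise ⊥ is a separator. By symmetry, so is Δ.

## 3. Three steps that preserve inseparability

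Write Γ + θ for Γ ∪ {θ}.

**Lemma 2.** *Let (Γ, Δ) be inseparable.*

* **Decide.** *If θ is a left formula covered by Γ, then (Γ + θ, Δ) or (Γ + ¬θ, Δ) is inseparable.*
* **Witness.** *If ∃x θ ∈ Γ and the variable y does not occur in Γ ∪ Δ, then (Γ + θ[y/x], Δ) is inseparable.*
* **Copy.** *If α ∈ Γ is a shared atom, then (Γ, Δ + α) is inseparable.*

*Proof.* In each case we turn separators of the new pairs into a separator of (Γ, Δ).

*Decide.* The sets Γ, Γ + θ and Γ + ¬θ cover the same formulas. So if χ₁ and χ₂ separate the two new pairs, then χ₁ ∨ χ₂ separates (Γ, Δ).

*Witness.* Let χ separate the new pair. Since y is fresh, Γ ⊨ ∃y χ and Δ ⊨ ¬∃y χ. It remains to build ∃y χ from pieces for (Γ, Δ).

By (U), we may assume that every negated piece of χ has at least two free variables. These variables then occur in Δ, so none of them is y. Hence a piece in which y is free is a shared formula, and its other free variables are free in ∃x θ. A piece in which y is not free is already a piece for (Γ, Δ), because ∃x θ ∈ Γ.

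Write χ as a disjunction of conjunctions of pieces. In each disjunct, move ∃y onto the conjunction η of the pieces in which y is free, or drop it if there are none. Then ∃y η is a shared formula whose free variables are free in ∃x θ. So it is a piece for (Γ, Δ).

*Copy.* Let χ separate (Γ, Δ + α). Then Γ ⊨ α ∧ χ and Δ ⊨ ¬(α ∧ χ), and α is a piece for (Γ, Δ). Any piece of χ that is not a piece for (Γ, Δ) has the form ¬θ, where all free variables of θ occur in α. Replace it by α ∧ ¬θ, which is a shared formula covered by Γ. This does not change the meaning of α ∧ χ. ∎

## 4. The term model

**Lemma 3.** *If ({φ}, {¬ψ}) is inseparable, then φ ∧ ¬ψ is satisfiable.*

*Proof.* List all left formulas and all right formulas in one sequence, each appearing infinitely often. Start from ({φ}, {¬ψ}). At stage n, go through the three steps of Lemma 2 and their mirror images. Perform each step that applies to the n-th formula, keeping the pair inseparable.

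Let Γ and Δ be the unions of the two resulting chains. They have the following properties, together with their mirror images.

* **(H1)** Every finite subset of Γ is satisfiable.
* **(H2)** If θ is a left formula covered by Γ, then θ ∈ Γ or ¬θ ∈ Γ.
* **(H3)** If ∃x θ ∈ Γ, then θ[y/x] ∈ Γ for some variable y.
* **(H4)** Every left atom in Γ ∪ Δ belongs to Γ.

Let F be the set of atoms that belong to Γ ∪ Δ. Let ≈ be the equivalence relation on terms generated by the equalities in F. Define a structure M, with an assignment, as follows. Its elements are the ≈-classes of all terms, and each term denotes its own class. The atom R(t₁,…,tₙ) holds exactly when F contains an atom R(s₁,…,sₙ) with sᵢ ≈ tᵢ for all i.

Write Γ ⊢ θ if some finite subset of Γ entails θ. By (H4), all equalities in F belong to Γ, so

  s ≈ t implies Γ ⊢ s = t.  **(E)**

**Claim.** *For every left formula θ:*

* **(A)** *if θ ∈ Γ, then M ⊨ θ;*
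* **(B)** *if M ⊨ θ, then Γ ⊢ θ.*

We prove (A) and (B) together, by induction on the number of connectives and quantifiers in θ.

*Case 1: θ is an atom.* (A) holds by the definition of M. (B) follows from (H4) and (E).

*Case 2: θ is θ₁ ∧ θ₂ or θ₁ ∨ θ₂.* If θ ∈ Γ, then Γ covers θ₁ and θ₂. By (H1) and (H2), Γ contains both conjuncts, or at least one disjunct. So (A) follows by induction. (B) is immediate by induction.

*Case 3: θ is ∃x η.* (A) follows from (H3) and induction. For (B), every element is denoted by a term, so M ⊨ η[t/x] for some term t. By induction Γ ⊢ η[t/x], and hence Γ ⊢ θ.

*Case 4: θ is α ∧ ¬η.* For (A), let θ ∈ Γ. By (H1) and (H2) we have α ∈ Γ, so M ⊨ α. If M ⊨ η, then (B) gives Γ ⊢ η, contradicting (H1). So M ⊨ θ.

For (B), let M ⊨ θ. Case 1 gives Γ ⊢ α. We simultaneously replace the free variables of η by ≈-equivalent terms, so that the resulting formula η′ is covered by Γ. This is where the guard is used.

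* If α is t₁ = t₂, then each free variable of η is t₁ or t₂, and t₁ ≈ t₂. Replace each of them by t₁. At most one free variable remains.
* If α is R(t₁,…,tₙ), then by (H4) Γ contains an atom R(s₁,…,sₙ) with sᵢ ≈ tᵢ for all i. For each free variable x of η, choose i such that tᵢ is x, and replace x by sᵢ. All free variables of η′ then occur in R(s₁,…,sₙ).

Since η is false in M, so is η′. Applying (A) to η′, which has the same size as η, gives η′ ∉ Γ. Hence ¬η′ ∈ Γ by (H2), and Γ ⊢ ¬η by (E). So Γ ⊢ θ, and the Claim is proved.

By (A), M ⊨ φ. If M ⊨ ψ, then the mirror image of (B) gives Δ ⊢ ψ. Since ¬ψ ∈ Δ, this contradicts the mirror image of (H1). So M ⊨ φ ∧ ¬ψ. ∎

## 5. Proof of Theorem 1

Since φ ⊨ ψ, Lemma 3 gives a separator χ of ({φ}, {¬ψ}). Thus φ ⊨ χ and χ ⊨ ψ. The set {¬ψ} has no unnegated member, so every negated piece of χ has at most one free variable. After rewriting these pieces by (U), χ is a shared GNFO formula. This proves items 1 and 2.

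For item 3, suppose y is free in χ but not in φ. Then φ ⊨ ∀y χ and ∀y χ ⊨ ψ. By the definition of covering, a piece in which y is free has no other free variable. Write χ as a conjunction of disjunctions of pieces. In each conjunct, move ∀y onto the disjunction η of the pieces in which y is free, or drop it if there are none. By (U), applied twice, ∀y η ≡ ¬∃y ¬η is equivalent to a shared sentence, which is again a piece.

Repeating this removes all free variables that are not free in φ. Finally, existentially quantify the free variables that are not free in ψ. This preserves items 1 and 2. ∎

**Example.** Let

  φ = ∃x∃y (P(x) ∧ (E(x,y) ∧ ¬T(x,y))),

  ψ = ∃x∃y (E(x,y) ∧ ¬S(x,y)) ∨ ∃x∃y (S(x,y) ∧ ¬T(x,y)).

So ¬ψ says that E ⊆ S ⊆ T. After two Witness steps and one Decide step, Γ contains E(u,v) and entails ¬T(u,v). The other outcome of that Decide step has separator ⊥.

Now copy E(u,v) to Δ. Then Δ entails and covers T(u,v), so ¬T(u,v) is a separator, although it is not in GNFO. Undoing the Copy step turns it into E(u,v) ∧ ¬T(u,v), up to equivalence. Undoing the remaining steps gives the interpolant ∃u∃v (E(u,v) ∧ ¬T(u,v)).

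## 6. Consequences of the same argument

The proof of Theorem 1 is complete. The results in this section are also known [1, 3], and follow with little further work.

### Computing an interpolant

Suppose φ ⊨ ψ. Run the stages of Lemma 3, but follow both outcomes of every Decide step. This gives a computable, finitely branching tree of pairs. Fix an effective list of all derivations in a sound and complete first-order calculus. Stop a branch after stage n if one of the first n derivations refutes a subset of its current Γ or of its current Δ.

An infinite branch would satisfy (H1)–(H4) and their mirror images, and so would give a model of φ ∧ ¬ψ. By König's lemma, the tree is therefore finite. Each leaf has separator ⊥ or ¬⊥. The explicit operations in the proof of Lemma 2 carry these separators back to the root, and Section 5 produces the interpolant.

This does not recover the doubly exponential bounds of [3].

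### Lyndon interpolation

An occurrence of a relation symbol is *positive* if it lies under an even number of negations, and *negative* otherwise. Guards count like any other occurrence, and equality is unrestricted. Say that a first-order formula θ *fits* ξ if each relation symbol occurs in θ only with polarities with which it occurs in ξ.

**Theorem 4.** *In Theorem 1, χ can be chosen to fit both φ and ψ.*

*Proof.* Require separators to fit φ and ψ. Equivalently, χ fits φ and ¬χ fits ¬ψ, so the symmetry remains.

Allow an atom α to be copied from Γ to Δ only if α fits φ and ψ. Allow it to be copied from Δ to Γ only if ¬α fits φ and ψ. Lemma 2 still holds, because its constructions preserve polarities and add no relational atom other than the copied one.

In Lemma 3, let F consist of the atoms in Γ that fit φ and the atoms in Δ that fit ¬ψ. Replace (H4) by:

* **(H4′)** If α ∈ F and ¬α fits φ, then α ∈ Γ.

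To see this, suppose α entered F from Δ. Then α fits ¬ψ, so ¬α fits both ψ and φ, and α was copied to Γ. Equalities fit every formula, so (E) still holds.

Now prove (A) for the left formulas θ that fit φ, and (B) for the left formulas θ such that ¬θ fits φ. Case 1 follows from the definition of F, (H4′) and (E). Cases 2 and 3 stay within the same class of formulas. In Case 4:

* If α ∧ ¬η fits φ, then α and ¬η fit φ. So (A) for α and (B) for η are available.
* If ¬(α ∧ ¬η) fits φ, then ¬α and η fit φ. So (B) for α, (H4′) for R(s₁,…,sₙ), and (A) for η′ are available.

These are exactly the instances that Case 4 uses. The end of the proof needs only (A) for φ and the mirror image of (B) for ψ, both of which are included. Finally, Section 5 preserves polarities. ∎

### Projective Beth definability

The usual argument gives [1, Corollary 4.3]. Suppose a GNFO sentence ξ implicitly defines a relation symbol R ∉ τ in terms of a signature τ that contains all its constants. Let ξ′ result from replacing every relation symbol S ∉ τ by a fresh copy S′. Then

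  ξ ∧ R(x̄) ⊨ ¬ξ′ ∨ R′(x̄).

By (U), both sides can be written in GNFO. An interpolant χ(x̄) is a GNFO formula over τ. Renaming the copies back gives ξ ⊨ ∀x̄ (R(x̄) ↔ χ(x̄)).
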